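\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[mathscr]{euscript}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{subsection}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{defin}[subsubsection]{Definition}

\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fh}{\mathfrak{h}}
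\newcommand{\on}{\operatorname}
\newcommand{\ul}{\underline}
\newcommand{\xar}[1]{\xrightarrow{#1}}
\newcommand{\isom}{\xar{\simeq}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\End}{\on{End}}
\newcommand{\Ext}{\on{Ext}}
\newcommand{\Tor}{\on{Tor}}
\newcommand{\Ker}{\on{Ker}}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\Lie}{\on{Lie}}
\newcommand{\Diff}{\on{Diff}}
\newcommand{\Dist}{\on{Dist}}
\newcommand{\ind}{\on{ind}}
\newcommand{\Av}{\on{Av}}
\newcommand{\Oblv}{\on{Oblv}}
\newcommand{\LocSys}{\on{LocSys}}
\newcommand{\Coh}{\mathsf{Coh}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\IndCoh}{\mathsf{IndCoh}}
\newcommand{\QCoh}{\mathsf{QCoh}}
\renewcommand{\mod}{\text{--}\mathsf{mod}}
\DeclareMathOperator*{\colim}{colim}

\title{A short proof of Tate's thesis in the de Rham setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hilburn and Raskin identified $D$-modules on the loop space of $\bA^1$ with
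ind-coherent sheaves on the stack of rank one connections on the punctured disc
with a flat section, compatibly with local geometric class field theory. We give
a short proof of their theorem. Weyl algebras act on the generators of the
spectral category because they preserve the vectors on which the flat section
has no pole, so there are no relations to check. The resulting functors are
fully faithful because the obstruction is both bounded below and $2$-periodic.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

\subsection{Statement of the main result}

Throughout, $k$ is a field of characteristic zero. Write $\LocSys_{\bG_m}$ for
the stack of line bundles with connection on the punctured disc, and $\sY$ for
the stack that classifies these together with a flat section. We write $\fL$ for
loop spaces and $\fL^+$ for arc spaces.

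Local geometric class field theory, due to Beilinson and Drinfeld, is a
symmetric monoidal equivalence:
\begin{equation}\label{eq:lcft}
D^*(\fL\bG_m)\simeq\QCoh(\LocSys_{\bG_m}).
\end{equation}
Its source acts on $D^!(\fL\bA^1)$ by convolution, and its target acts on
$\IndCoh^*(\sY)$ by tensor product. The purpose of this paper is to give a
simple proof of the main theorem of \cite{HR}:

\begin{thm}[Hilburn--Raskin; Thm. \ref{t:precise}]\label{t:main}
There is a canonical equivalence
\[
\Delta:D^!(\fL\bA^1)\isom\IndCoh^*(\sY)
\]
of module categories over the two sides of \eqref{eq:lcft}.
\end{thm}

Both categories have the same meaning as in \cite{HR}. Their definitions are
recalled in \S\ref{ss:categories} and \S\ref{s:main}.

\begin{rem}
We take definitions from \cite{HR}, including that of \eqref{eq:lcft}, but we
use none of the lemmas proved there. Beyond textbook algebra and the formalism
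of DG categories, the proof needs Kashiwara's lemma on the affine line and three
general facts about group actions on categories, which are stated in
\S\ref{ss:formal}.
\end{rem}

\subsection{Relation to earlier work}

\subsubsection{}
The only earlier proof known to us is the original one, and we keep its general
plan. There are compact objects $\sF_n\in\IndCoh^*(\sY)$ whose twists generate
the category. One shows that the endomorphisms of $\sF_n$ form the Weyl algebra
$W_n$ of $\bA^n$, and then assembles the resulting functors
$D(\bA^n)\to\IndCoh^*(\sY)$. Carrying this out takes about seventy pages in
\cite{HR}. We shorten each of the four main steps.

\subsubsection{The action of the Weyl algebra}
In \cite[\S\S3, 5]{HR}, the generators of $W_n$ are built from correspondences
using Abel--Jacobi maps, and the relations are verified by composing these
correspondences. We observe instead that sections of any sheaf on $\sY$ (with
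bounded irregularity) already form a module over a localized Weyl algebra, by
the Mellin transform. It is then enough to see that the subspace corepresented
by $\sF_n$ is stable under $W_n$. This is the one-line identity \eqref{eq:key}.

\subsubsection{Class field theory}
With this definition of the action, the residue calculation of \cite[\S6]{HR}
holds by construction. Equivariance becomes a formal consequence of the
connectedness of $\fL^+\bG_m$.

\subsubsection{Fully faithfulness}
The argument of \cite[\S7]{HR} identifies two localizations and a Hamiltonian
reduction of $\ul{\End}(\sF_n)$, matches them with their geometric counterparts,
and starts an induction from an $\Ext$ calculation on a formal neighborhood in
$\sY$. We only show that one element $x_0$ acts locally nilpotently, on both
sides, on the cone of $W_n^{op}\to\ul{\End}(\sF_n)$. This forces the cone for
$n=0$ to be $2$-periodic, hence zero. No $\Ext$ group has to be computed, and
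we do not need to know that the truncations of $\IndCoh^*(\sY)$ are full
subcategories.

\subsubsection{Generators}
The rings that describe $\sY$ are not Noetherian. In \cite[\S\S2, 4]{HR} this
is handled through flatness along axes, semi-coherence, and $t$-structures on
$\IndCoh^*$. We replace these with a count of solutions of a first order
differential equation. It shows that the rings have uniformly bounded
$\Tor$-dimension over Noetherian approximations.

\subsubsection{Some attributions}
Besides the plan, the following ideas come from \cite{HR}: the exact sequences
\eqref{eq:ses1} and \eqref{eq:ses2}, the use of the polar part of the flatness
equation to produce vector fields, excision along $x_0$ on both sides of a
bimodule, induction on the pole order to find generators, and the passage from
arcs to loops. The map from $\End(\sF_n)$ to the localized Weyl algebra also
appears there, after the action has been constructed.

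Realizing a Weyl algebra inside its localization in this way resembles the
bosonization of the $\beta\gamma$ system in \cite{FMS}; see \cite{CCG} for the
role of such vertex algebras in $3d$ mirror symmetry. Step 2 in the proof of
Proposition \ref{p:generation} is a standard argument about singularity
categories, cf. \cite{Orl}.

\subsection{Outline of the paper}

Section \ref{s:spectral} contains the commutative algebra and describes
$\IndCoh^*(\sY)$. In \S\ref{s:weyl} we construct functors $\Delta_n$ out of
$D(\bA^n)$. They are shown to be fully faithful in \S\ref{s:ff} and equivariant
in \S\ref{s:cft}. They are glued in \S\ref{s:main}.

\subsection{Conventions}

We use DG categories as in \cite{GR}. Functors between cocomplete DG categories
are continuous, and $\ul{\Hom}$ denotes the complex of morphisms. A complex is
\emph{coconnective} if it has no cohomology in negative degrees. Rings and
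modules are classical, but tensor products are derived and $A\mod$ is the
derived category. We call internal degrees \emph{weights}, and $M(j)$ is $M$ with
its weights raised by $j$.

For $X$ smooth and affine, we identify $D(X)$ with left modules over the ring
$\Diff(X)$ of differential operators, normalized so that $!$-pullback is the
pullback of $\mathscr{O}$-modules. For a group $H$, an \emph{$H$-functor} is a
morphism of module categories over $D$-modules on $H$.

We fix a coordinate $t$ on the disc; see Remark \ref{r:canonical} for
independence of this choice.

\section{Coherent sheaves on the spectral side}\label{s:spectral}

\subsection{Overview}

We write down equations for $\sY$ in \S\ref{ss:coords} and study them in
\S\ref{ss:equations}--\ref{ss:generation}. In \S\ref{ss:categories} we recall
the definition of $\IndCoh^*(\sY)$ and read off generators and a formula for
morphisms between them.

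\subsection{Coordinates}\label{ss:coords}

\subsubsection{}
By definition, $\sY$ is the quotient of the derived indscheme of pairs $(s,b)$
of Laurent series with $s'=bs$ by the following action of $\fL\bG_m$:
\[
\gamma\cdot(s,b)=(\gamma s,\ b+\gamma'/\gamma).
\]
We have $\fL\bG_m=\sK\times\bG_m\times\Gamma$. Here
$\sK=\Ker(\fL^+\bG_m\to\bG_m)$, and $\Gamma$ is the union over $N\geq1$ of the
ind-finite groups:
\[
\Gamma_N=\big\{(-t)^m\exp(c_1t^{-1}+\dots+c_{N-1}t^{1-N})\ :\
m\in\bZ,\ c_i\text{ nilpotent}\big\}.
\]
Thus $\Gamma$ is a copy of the affine Grassmannian of $\bG_m$, and $\Gamma_N$ is
the subgroup denoted $\on{Gr}_{\bG_m}^{\leq N}$ in \cite{HR}.

The group $\sK$ acts simply transitively on the regular part of $b$. So dividing
by $\sK$ amounts to requiring $b\in t^{-1}k[t^{-1}]$, a condition preserved by
$\bG_m\times\Gamma$. We impose it from now on.

\subsubsection{}
Let $n\geq1$ and $r\in\bZ$. Put $R_n=k[b_0,\dots,b_{n-1}]$, and define
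polynomials $e_i$ by:
\[
b(t)=\sum_{0\leq i<n}b_it^{-i-1},\qquad s(t)=\sum_{i\geq r}a_it^i,\qquad
s'-bs=\sum_{i\geq r}e_it^{i-n}.
\]
Then $e_i$ is an $R_n$-linear form in $a_r,\dots,a_i$. For $n=1$ it equals
$(i-b_0)a_i$. For $n\geq2$ the coefficient of $a_i$ in it is $-b_{n-1}$. Set:
\[
A_{n,r}=R_n[a_r,a_{r+1},\dots]/(e_r,e_{r+1},\dots),
\]
where $a_i$ has weight $1$ and $b_i$ has weight $0$. The action of $(-t)^r$
identifies $A_{n,r}$ with $A_{n,0}$. We have $A_{n,r}/a_r=A_{n,r+1}$, and
$A_{n,r}/b_{n-1}=A_{n-1,r}$ for $n\geq2$. We also put
$A_{0,0}=A_{1,0}/b_0=k[a_0]$.

Let $\sZ_{n,r}$ be the derived zero locus of the $e_i$, divided by $\bG_m$. For
$r=0$ this is the stack $\sZ^{\leq n}$ of \cite{HR}. The union of the
$\sZ_{n,r}$ is denoted $\sY_{\log}$, and $\sY=\sY_{\log}/\Gamma$.

\subsection{Counting flat sections}\label{ss:equations}

\subsubsection{}
Fix $n\geq1$ and take $r=0$. Then $A=A_{n,0}$ is the colimit of the Noetherian
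rings:
\[
B_d=R_n[a_0,\dots,a_{d-1}]/(e_0,\dots,e_{d-1}),\qquad d\geq1.
\]

\begin{lem}\label{l:kernel}
Let $b$ be a point of $\Spec R_n$ with values in a field $\kappa$, and let $m$
be the maximum of $1$ and the pole order of $b(t)$. For $c<d$, the kernel of
\[
\nabla=\tfrac{d}{dt}-b(t):\ t^c\kappa[[t]]/t^d\kappa[[t]]\to
t^{c-n}\kappa[[t]]/t^{d-n}\kappa[[t]]
\]
has dimension at most $n$. It has dimension at most $n-m$ unless $m=1$ and
$b_0\in\{c,\dots,d-1\}$.
\end{lem}

\begin{proof}
If $s$ has valuation $i$, then $\nabla s$ has valuation $i-m$, except when $m=1$
and $i=b_0$. Apart from this exception, the valuation of a non-zero element of
the kernel therefore lies in $\{d-n+m,\dots,d-1\}$. The dimension of the kernel
is the number of valuations that occur in it.
\end{proof}

\begin{prop}\label{p:algebra}
\leavevmode
\begin{enumerate}
\item\label{i:koszul} The Koszul complex of $e_0,\dots,e_{d-1}$ resolves $B_d$.
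Consequently $\sZ_{n,r}=\Spec(A_{n,r})/\bG_m$.

\item\label{i:periodic} If $e_i=\pm fg$ for some $i<d$, then the complex
$\cdots\xar{f}B_d\xar{g}B_d\xar{f}B_d\xar{g}\cdots$ is exact, and so is the same
complex with $A$ in place of $B_d$.

\item\label{i:tor} For every $d$, the ring $A$ has $\Tor$-dimension at most $n$
over $B_d$.
\end{enumerate}
\end{prop}

\begin{proof}
\eqref{i:koszul} The fibers of $\Spec B_d\to\Spec R_n$ are the kernels in Lemma
\ref{l:kernel} for $c=0$. The points $b$ with a given $m$ form a locus of
dimension $m$, and there are finitely many exceptional points. So
$\dim B_d\leq n$. As $\Spec B_d$ is cut out of $\bA^{n+d}$ by $d$ equations,
these form a regular sequence at each of its points. The second assertion
follows by passing to the colimit.

\eqref{i:periodic} A regular sequence in a Noetherian local ring can be
reordered. So locally $B_d=B'/fg$, with $fg$ a non-zero-divisor in a ring $B'$.
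Then $f$ and $g$ are non-zero-divisors in $B'$, and each generates the
annihilator of the other in $B_d$. For $A$, pass to the colimit.

\eqref{i:tor} It suffices to bound the $\Tor$-dimension $l$ of $B_{d'}$ over
$B_d$ for all $d'>d$. By \eqref{i:koszul}, the Koszul complex of
$e_d,\dots,e_{d'-1}$ over $B_d[a_d,\dots,a_{d'-1}]$ resolves $B_{d'}$, so $l$ is
finite. The functor $\Tor_l^{B_d}(-,B_{d'})$ is left exact, and it is non-zero on
$B_d/\mathfrak{p}$ for some prime $\mathfrak{p}$. Hence it is non-zero on the
residue field $\kappa$ of $\mathfrak{p}$.

Over $\kappa$, our complex becomes the Koszul complex of $d'-d$ affine-linear
functions, whose linear parts are the components of $\nabla$ on
$t^d\kappa[[t]]/t^{d'}\kappa[[t]]$. By Lemma \ref{l:kernel}, we can discard at
most $n$ of these functions so that the others have independent linear parts,
and so form a regular sequence. Therefore $l\leq n$.
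\end{proof}

\subsubsection{}
Since $e_0=-b_{n-1}a_0$ for every $n\geq1$, part \eqref{i:periodic} gives exact
sequences of graded modules:
\begin{gather}
0\to A_{n,1}\xar{b_{n-1}}A_{n,0}\to A_{n-1,0}\to0,\label{eq:ses1}\\
0\to A_{n-1,0}(1)\xar{a_0}A_{n,0}\to A_{n,1}\to0.\label{eq:ses2}
\end{gather}

\subsection{Generators}\label{ss:generation}

\subsubsection{}
A complex over a ring is \emph{coherent} if it has bounded cohomology and is
quasi-isomorphic to a bounded above complex of finite free modules. Equivalently,
it is bounded below and maps out of it commute with filtered colimits that are
uniformly bounded below. We write $\Coh$ for the category of coherent complexes.
A module is called coherent if it is so as a complex.

By Proposition \ref{p:algebra} \eqref{i:periodic}, the $A_{n,0}$-modules $A_{n,1}$
and $A_{n-1,0}$ have periodic free resolutions of rank one. It follows that
restriction of scalars along all of the surjections among the rings $A_{n,r}$
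preserves coherence.

\begin{prop}\label{p:generation}
For $n\geq1$, the modules $A_{m,r}$ with $1\leq m\leq n$ and $r\geq0$ generate
$\Coh(A_{n,0})$ under shifts, cones and retracts.
\end{prop}

\begin{proof}
We keep the notation of \S\ref{ss:equations}.

\step{1} Let $F\in\Coh(A)$, say with cohomology in degrees $\geq0$. We have
$F=\colim_dA\otimes_{B_d}F$. Over $B_d$, the complex $F$ is a filtered colimit of
coherent complexes $F'$ in degrees $\geq0$. By Proposition \ref{p:algebra}
\eqref{i:tor}, all the complexes $A\otimes_{B_d}F$ and $A\otimes_{B_d}F'$ lie in
degrees $\geq-n$. So the identity of $F$ factors through one of the former, and
then through one of the latter. Thus $F$ is a retract of $A\otimes_BF'$ for some
$B=B_d$ and $F'\in\Coh(B)$.

\step{2} Put $f=\prod_{0\leq i<d}(b_0-i)$ if $n=1$, and $f=b_{n-1}$ if $n\geq2$.
The triangular shape of the equations shows that $B[f^{-1}]=R_n[f^{-1}]$, which
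is regular of dimension $n$. We claim that the thick subcategory $\sT$ generated
by $B$ and the finitely generated $B/f$-modules is all of $\Coh(B)$.

Let $M$ be a finitely generated $B$-module with $(n+1)$st syzygy $\Omega$. The
boundary map $\eta:M\to\Omega[n+1]$ vanishes after inverting $f$, so
$\eta\circ f^j=0$ for some $j$. The cones of $\eta$ and of $f^j:M\to M$ lie in
$\sT$, so both maps are invertible in $\Coh(B)/\sT$. Hence $M\in\sT$.

\step{3} It remains to treat $A\otimes_BM$ for $M$ finitely generated over $B/f$.

If $n=1$, then $B/f$ is the product of the regular rings $B/(b_0-i)=k[a_i]$, so
we may assume $M=B/(b_0-i)$. By Proposition \ref{p:algebra} \eqref{i:periodic},
$A\otimes_BM=A/(b_0-i)=k[a_i]$. This module is isomorphic to the kernel of
$A_{1,i}\to A_{1,i+1}$.

If $n\geq2$, the same result gives $A\otimes_BB/f=A_{n-1,0}$. So
$A\otimes_BM=A_{n-1,0}\otimes_{B/f}M$. The left side is bounded, and the right
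side is a bounded above complex of finite free $A_{n-1,0}$-modules. It therefore
lies in $\Coh(A_{n-1,0})$, and we conclude by induction on $n$.
\end{proof}

\subsection{The category $\IndCoh^*(\sY)$}\label{ss:categories}

\subsubsection{}
We recall the definitions of \cite[\S4]{HR}. First,
$\IndCoh^*(\sZ_{N,r})=\Ind(\Coh(A_{N,r}))^{\bG_m,w}$, where the superscript
denotes weak invariants. Coherent graded modules define compact objects of this
category, and morphisms between them are given by graded $\Ext$ groups. Next,
forming colimits along pushforwards, one sets:
\[
\sC_N^{\log}=\colim_{r\to-\infty}\IndCoh^*(\sZ_{N,r}),\qquad
\IndCoh^*(\sY_{\log})=\colim_N\sC_N^{\log}.
\]
These categories carry actions of $\IndCoh(\Gamma_N)$ and $\IndCoh(\Gamma)$,
denoted $\star$ and given by pushforward along the action maps. Finally:
\[
\sC_N=(\sC_N^{\log})^{\Gamma_N,w},\qquad
\IndCoh^*(\sY)=\IndCoh^*(\sY_{\log})^{\Gamma,w}.
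\]
The category $\QCoh(\LocSys_{\bG_m})$ acts compatibly on all of these by tensor
product.

\subsubsection{}
The forgetful functor $\Oblv:\sC_N\to\sC_N^{\log}$ is continuous and
conservative. Because $\Gamma_N$ is ind-finite, it has a left adjoint $\Av$, and
\[
\Oblv\Av(F)=\omega_{\Gamma_N}\star F=\colim_S\,\omega_S\star F,
\]
where $S$ runs over the finite subschemes of $\Gamma_N$. The same holds for
$\Gamma$. In particular, $\Av$ takes compact generators to compact generators,
and
\begin{equation}\label{eq:colim}
\IndCoh^*(\sY)=\colim_N\sC_N
\end{equation}
along functors that commute with $\Av$ and preserve compact objects.

\begin{cor}\label{c:generation}
The objects $\Av(A_{n,r})(j)$, for $n\geq1$ and $r,j\in\bZ$, are compact
generators of $\IndCoh^*(\sY)$.
\end{cor}

\begin{proof}
Maps out of a coherent graded module $F$ in $\Ind(\Coh(A_{N,r}))$ are the direct
sum of the equivariant maps out of the $F(j)$. So by Proposition
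\ref{p:generation} and translation, the twists of the $A_{n,r'}$ with
$1\leq n\leq N$ and $r'\geq r$ generate $\IndCoh^*(\sZ_{N,r})$. Now pass to the
colimit and apply $\Av$.
\end{proof}

\subsubsection{}
Let $F$ and $F'$ be coherent graded modules over some $A_{N,r}$. Then
$\omega_S\star F'$ is a graded module with underlying vector space
$\mathscr{O}(S)^\vee\otimes F'$. It is a finite extension of translates of $F'$,
so it is coherent over $A_{N,r}$ for $r\ll0$. By adjunction and compactness:
\begin{equation}\label{eq:hom}
H^i\ul{\Hom}_{\sC_N}(\Av F,\Av F')=
\colim_S\ \colim_{r\to-\infty}\ \Ext^i_{A_{N,r}}(F,\omega_S\star F').
\end{equation}
Here and below, $\Ext$ is taken in graded modules.

\section{Weyl algebras and regular vectors}\label{s:weyl}

\subsection{Overview}

Let $V_n$ be the affine space $k[t]/t^n$, with coordinates $x_0,\dots,x_{n-1}$.
Let $W_n=\Diff(V_n)$, with generators $x_i$ and $\partial_i$, and let
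$G_n\subset V_n$ be the group of units. For $n\geq1$ we have
$\Diff(G_n)=W_n[x_0^{-1}]$.

We fix $N\geq1$ until the end of \S\ref{s:ff}, and put:
\[
\sF_n=\Av(A_{n,0})\in\sC_N,\qquad0\leq n\leq N.
\]
In this section we construct functors $\Delta_n:D(V_n)\to\sC_N$ sending $W_n$
to $\sF_n$, and compare them for different $n$.

\subsection{Equivariant modules}\label{ss:mellin}

\begin{defin}
An \emph{equivariant module} is a graded vector space $M$ with the following
data.
\begin{itemize}
\item Commuting operators $b_0,\dots,b_{N-1}$ of weight $0$ and $a_i$
($i\in\bZ$) of weight $1$. We require $s(t)v\in M((t))$ and $s'(t)v=b(t)s(t)v$
for all $v\in M$, where $s(t)=\sum_{i\in\bZ}a_it^i$.
\item A weight-preserving representation $\rho$ of $\Gamma_N$ such that:
\begin{equation}\label{eq:gauge}
s(t)\rho(\gamma)=\rho(\gamma)\,\gamma(t)s(t),\qquad
b(t)\rho(\gamma)=\rho(\gamma)\big(b(t)+\gamma'(t)/\gamma(t)\big).
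\end{equation}
\end{itemize}
A vector $v\in M$ is \emph{regular} if $s(t)v\in M[[t]]$.
\end{defin}

\subsubsection{}
Representations of $\Gamma_N$ are modules over its algebra of distributions
$\Dist(\Gamma_N)=\bigcup_S\mathscr{O}(S)^\vee$. A graded $A_{N,r}$-module $F$
freely generates the equivariant module:
\[
\ind(F)=\Dist(\Gamma_N)\otimes F=\textstyle\bigcup_S\omega_S\star F.
\]

\begin{lem}\label{l:h0}
For coherent graded modules $F$ and $F'$, the complex
$\ul{\Hom}_{\sC_N}(\Av F,\Av F')$ is coconnective. Its $H^0$ is
$\Hom(\ind F,\ind F')$, compatibly with composition.
\end{lem}

\begin{proof}
Apply \eqref{eq:hom} for $i\leq0$, using that $F$ is finitely generated. On both
sides, composition is induced by the product of distributions.
\end{proof}

\subsubsection{The Mellin transform}\label{sss:mellin}
Let $\tau$ be a variable with $\tau^N=0$. Then
\[
\tau-t=(-t)\exp\Big(-\sum_{0<i<N}\tau^it^{-i}/i\Big)
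\]
is a $k[\tau]/\tau^N$-point of $\Gamma_N$. Define elements
$x_i\in\Dist(\Gamma_N)$ by:
\[
x(\tau)=\sum_{0\leq i<N}x_i\tau^i=\rho(\tau-t).
\]
We have $\Dist(\Gamma_N)=k[x_0^{\pm1},h_1,\dots,h_{N-1}]$, where $h_i$ is the
element $t^{-i}$ of $\Lie(\Gamma_N)$, and $x(\tau)=x_0\exp(-\sum\tau^ih_i/i)$.
Therefore $\Dist(\Gamma_N)=k[x_0^{\pm1},x_1,\dots,x_{N-1}]=\mathscr{O}(G_N)$.

For $\gamma=\tau-t$ we have $\gamma'/\gamma=\sum\tau^it^{-i-1}$. So the second
relation in \eqref{eq:gauge} says that $[b_i,x_j]=x_{j-i}$, where $x_j=0$ for
$j<0$. These are the defining relations of $\Diff(G_N)$ in terms of functions and
the basis of invariant vector fields
\begin{equation}\label{eq:moment}
b_i=\sum_jx_j\partial_{i+j},
\end{equation}
the right side being the vector field by which $t^i\in\Lie(G_N)$ acts on $V_N$.
Thus \emph{every weight space of an equivariant module is a
$\Diff(G_N)$-module}, and in particular a $W_N$-module.

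\subsection{The main calculation}

\begin{prop}\label{p:regular}
The regular vectors in an equivariant module form a $W_N$-submodule. Moreover,
if $v$ is regular and $0\leq i<N-1$, then:
\begin{equation}\label{eq:shift}
a_0x_{i+1}v=x_ia_0v,\qquad a_0\partial_{i+1}v=\partial_ia_0v.
\end{equation}
\end{prop}

\begin{proof}
Regard $b(\tau)=\sum b_i\tau^{-i-1}$ and
$\partial(\tau)=\sum\partial_i\tau^{-i-1}$ as polar parts, that is, as operators
with coefficients in the $k[\tau]/\tau^N$-module $\tau^{-N}k[\tau]/k[\tau]$. Then
\eqref{eq:moment} reads $\partial(\tau)=x(\tau)^{-1}b(\tau)$. Since $b(\tau)$
commutes with $s(t)$, the first relation in \eqref{eq:gauge} gives:
\begin{equation}\label{eq:commute}
s(t)x(\tau)=(\tau-t)\,x(\tau)s(t),\qquad
(\tau-t)\,s(t)\partial(\tau)=\partial(\tau)s(t).
\end{equation}

Let $v$ be regular. By the first formula, $x(\tau)v$ is regular. Next,
$b(\tau)s(\tau)v$ is the polar part of $s'(\tau)v$, which is zero. So
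$\partial(\tau)s(\tau)v=0$, and the second formula gives:
\begin{equation}\label{eq:key}
s(t)\,\partial(\tau)v=\partial(\tau)\,\frac{s(t)-s(\tau)}{\tau-t}\,v.
\end{equation}
The divided difference is a power series in $t$, so $\partial(\tau)v$ is regular.

Finally, apply \eqref{eq:commute} to $v$ and set $t=0$. We get
$a_0x(\tau)v=\tau x(\tau)a_0v$ and
$\tau a_0\partial(\tau)v=\partial(\tau)a_0v$, which imply \eqref{eq:shift}.
\end{proof}

\subsection{Construction of the functors}\label{ss:functors}

\subsubsection{}
Let $v_n$ be the generator of $\ind(A_{n,0})$. A map from $\ind(A_{n,0})$ to an
equivariant module is the same as a regular vector of weight $0$ that is killed
by $b_i$ for all $i\geq n$. As \eqref{eq:moment} is triangular and $x_0$ is
invertible, it is equivalent to be killed by $\partial_i$ for all $i\geq n$.

These $\partial_i$ commute with $W_n\subset W_N$. So by Proposition
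\ref{p:regular}, each $w\in W_n$ defines an endomorphism $v_n\mapsto wv_n$ of
$\ind(A_{n,0})$. By Lemma \ref{l:h0} we obtain a map of DG algebras:
\begin{equation}\label{eq:action}
W_n^{op}\to H^0\ul{\End}_{\sC_N}(\sF_n)=\tau^{\leq0}\ul{\End}_{\sC_N}(\sF_n)
\to\ul{\End}_{\sC_N}(\sF_n).
\end{equation}
We define:
\[
\Delta_n=\sF_n\otimes_{W_n}-\ :\ D(V_n)\to\sC_N.
\]
The expressions for $x_iv_n$ and $\partial_iv_n$ in terms of distributions and
the $b_j$ do not depend on $N$. So $\Delta_n$ is compatible with the functors
$\sC_N\to\sC_{N+1}$.

\subsubsection{}\label{sss:x0}
Let $n\geq1$. By \eqref{eq:gauge}, the operator $x_0^r$ maps regular vectors
bijectively to vectors $u$ with $s(t)u\in t^rM[[t]]$, and it commutes with $b_i$
for $i\geq n$. So $1\mapsto x_0^rv_n$ defines an isomorphism:
\begin{equation}\label{eq:translate}
\Av(A_{n,r})\isom\sF_n.
\end{equation}
Under these isomorphisms, $\Av$ takes the projection $A_{n,r}\to A_{n,r+1}$ to
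the endomorphism $x_0$ of $\sF_n$. It takes $b_{n-1}:A_{n,1}\to A_{n,0}$ to the
endomorphism $\partial_{n-1}$, because $b_{n-1}v_n=x_0\partial_{n-1}v_n$. Hence
\eqref{eq:ses1} and \eqref{eq:ses2} yield exact triangles:
\begin{equation}\label{eq:triangles}
\sF_n\xar{\partial_{n-1}}\sF_n\xar{q}\sF_{n-1},\qquad
\sF_{n-1}(1)\xar{\iota}\sF_n\xar{x_0}\sF_n,
\end{equation}
where $q(v_n)=v_{n-1}$ and $\iota(v_{n-1})=a_0v_n$.

\subsubsection{}
Let $p:V_n\to V_{n-1}$ be the projection, and let $\mu:V_{n-1}\to V_n$ be
multiplication by $t$. The functors $p^!$ and $\mu_*$ from $D(V_{n-1})$ to
$D(V_n)$ are fully faithful, and they are given by the bimodules:
\[
p^!W_{n-1}=W_n/W_n\partial_{n-1},\qquad\mu_*W_{n-1}=(W_n/W_nx_0)[-1].
\]
Here $W_{n-1}$ acts on the right through the inclusion in the first case, and
through $x_i\mapsto x_{i+1}$, $\partial_i\mapsto\partial_{i+1}$ in the second.

\begin{prop}\label{p:compat}
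For $1\leq n\leq N$, there are isomorphisms $\Delta_np^!\simeq\Delta_{n-1}$ and
$\Delta_n\mu_*\simeq\Delta_{n-1}(1)$.
\end{prop}

\begin{proof}
The triangles \eqref{eq:triangles} identify $\Delta_np^!W_{n-1}$ with
$\sF_{n-1}$, and $\Delta_n\mu_*W_{n-1}$ with $\sF_{n-1}(1)$. In each case we
must compare two actions of $W_{n-1}$ on this object. By Lemma \ref{l:h0}, it
suffices to compare them on the corresponding equivariant module.

On equivariant modules, $q$ is surjective and $\iota$ is injective. So in each
case there is at most one action of $W_{n-1}$ that commutes with the map in
question. The action coming from $\Delta_n$ commutes with it by functoriality.
The action \eqref{eq:action} commutes with $q$ by its definition, and with
$\iota$ by \eqref{eq:shift}.
\end{proof}

\section{Fully faithfulness by periodicity}\label{s:ff}

\subsection{Overview}

This section proves:

\begin{prop}\label{p:ff}
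The functor $\Delta_n:D(V_n)\to\sC_N$ is fully faithful for $0\leq n\leq N$.
\end{prop}

\subsubsection{}
Let $C_n$ be the cone of \eqref{eq:action}. It is a complex of $W_n$-bimodules
in degrees $\geq-1$, the two actions being precomposition and postcomposition.
Since $\sF_n$ is compact, we have to show that $C_n=0$.

For non-zero $w\in W_n$, let $C_n^w$ be obtained from $C_n$ by taking the cone
of postcomposition with $w$, and then the fiber of precomposition with $w$. This
is the cone of $\ul{\End}(P)\to\ul{\End}(\Delta_nP)$ for $P=W_n/W_nw$. As $p^!$
and $\mu_*$ are fully faithful, Proposition \ref{p:compat} gives two expressions
for $C_{n-1}$:
\begin{equation}\label{eq:two}
C_n^{\partial_{n-1}}\simeq C_{n-1}\simeq C_n^{x_0}.
\end{equation}
The first isomorphism respects the two actions of $W_{n-1}\subset W_n$. We will
see that for $n=1$ the two expressions differ by a shift by $2$.

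\subsection{Nilpotence}

\begin{lem}\label{l:nilp}
For $1\leq n\leq N$, both actions of $x_0$ on $H^*(C_n)$ are locally nilpotent.
\end{lem}

\begin{proof}
Local nilpotence on cohomology passes to cones. So by the first isomorphism in
\eqref{eq:two} and descending induction, we may assume $n=N$.

The weight $0$ part of $\ind(A_{N,0})$ is $\mathscr{O}(G_N)\otimes R_N$, the free
$\Diff(G_N)$-module on $v_N$. Evaluating endomorphisms at $v_N$ therefore gives
inclusions of rings:
\[
W_N\subset H^0\ul{\End}(\sF_N)^{op}\subset\Diff(G_N)=W_N[x_0^{-1}].
\]
This proves the lemma in degrees $\leq0$.

For $i>0$ we have $H^i(C_N)=H^i\ul{\End}(\sF_N)$. By \eqref{eq:hom}, an element
of this group comes from a class:
\[
\xi\in\Ext^i_{A_{N,r}}(A_{N,0},\,\omega_S\star A_{N,0}).
\]
The pullback of $\xi$ along $A_{N,r}\to A_{N,0}$ vanishes, since $A_{N,r}$ is
free. By \S\ref{sss:x0}, precomposition with $x_0^{-r}$ kills our element.

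The kernel of $A_{N,r}\to A_{N,0}$ is coherent and has positive weights, so it
has a resolution by finite free modules generated in positive weights. Hence
$\xi$ is represented by a map from such a free module to
$\omega_S\star A_{N,0}=\mathscr{O}(S)^\vee\otimes A_{N,0}$. Any element of
positive weight in $A_{N,0}$ maps to zero in $A_{N,j}$ for $j\gg0$. So $\xi$ is
killed by $\omega_S\star A_{N,0}\to\omega_S\star A_{N,j}$ for $j\gg0$. By
\S\ref{sss:x0} again, postcomposition with $x_0^j$ kills our element.
\end{proof}

\subsection{Proof of Proposition \ref{p:ff}}

\subsubsection{}
Kashiwara's lemma says that a left or right $W_1$-module $H$ on which $x_0$ is
locally nilpotent equals $k[\partial_0]\otimes\Ker(x_0)$. In particular, $x_0$ is
surjective on $H$, and $\partial_0$ is injective with cokernel $\Ker(x_0)$.

For $1\leq n\leq N$, let $K_n^i\subset H^i(C_n)$ be the subspace killed by both
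actions of $x_0$. By Lemma \ref{l:nilp}, we may apply Kashiwara's lemma to each
action in turn. We get
$H^i(C_n)=k[\partial_0]\otimes K_n^i\otimes k[\partial_0]$, and the long exact
sequences of the cone and the fiber give:
\begin{equation}\label{eq:kashiwara}
H^i(C_n^{x_0})\simeq K_n^{i+1},\qquad H^i(C_n^{\partial_0})\simeq K_n^{i-1}.
\end{equation}

\subsubsection{}
For $n=1$, both groups in \eqref{eq:kashiwara} are $H^i(C_0)$, by
\eqref{eq:two}. So $H^i(C_0)\simeq K_1^{i-1}\simeq H^{i-2}(C_0)$ for every $i$.
Since $C_0$ is bounded below, $C_0=0$.

Now suppose $C_{n-1}=0$. Then $C_n^{x_0}=0$ by \eqref{eq:two}, so all the $K_n^i$
vanish by \eqref{eq:kashiwara}, and so $C_n=0$. The proposition follows by
induction. \qed

\section{Equivariance}\label{s:cft}

\subsection{Overview}

Let $G=\fL^+\bG_m$. We spell out \eqref{eq:lcft} in our coordinates and deduce
that $\Delta_N:D(V_N)\to\sC_N$ is a $G$-functor. We also show that
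isomorphisms between our functors are automatically $G$-equivariant.

\subsection{Class field theory in coordinates}\label{ss:lcft}

By \S\ref{ss:coords}, and because $D$-modules ignore nilpotents, we have:
\[
\LocSys_{\bG_m}=\bB\bG_m\times\colim_N\,(\Spec R_N)/\Gamma_N,\qquad
D^*(\fL\bG_m)=D(t^{\bZ})\otimes D^*(G),
\]
where $D^*(G)=\lim_ND(G_N)$. By definition, \eqref{eq:lcft} is the
Fourier--Mukai transform \cite{Lau} attached to the Contou-Carr\`ere symbol
\cite{CC}; see \cite[\S6.3]{HR}. For $g\in G$, $c\in\bG_m$, $\gamma\in\Gamma$ and
$\tau$ nilpotent, the symbol is given by:
\[
\langle g,\tau-t\rangle=g(\tau),\qquad\langle g,c\rangle=1,\qquad
\langle t,c\rangle=c^{-1},\qquad\langle t,\gamma\rangle=1.
\]
(The last identity is the reason for the sign in the definition of $\Gamma$.)
So the transform respects the two product decompositions, and its factors are as
follows.
\begin{itemize}
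\item The element $t$ goes to a line bundle on $\bB\bG_m$, which acts on
$\IndCoh^*(\sY)$ as the twist $(1)$. Indeed, in the convention \eqref{eq:gauge},
$c$ acts on weight $j$ by $c^{-j}$.

\item The second factor is the limit of the Mellin transforms
$D(G_N)\simeq\QCoh((\Spec R_N)/\Gamma_N)$. Up to a shift, these regard a
$\Diff(G_N)$-module as an $R_N$-module with a compatible action of $\Gamma_N$, as
in \S\ref{sss:mellin}.
\end{itemize}
In particular, $G$ acts on $\sC_N$ through $G_N$. The pullback to $\Spec R_N$
corresponds to restriction of $D$-modules along \eqref{eq:moment}, and the
resulting action of $D(G_N)$ on $R_N\mod=\Lie(G_N)\mod$ is the standard one.

\subsection{Generalities on group actions}\label{ss:formal}

\subsubsection{}
We use the following standard facts about strong actions on DG categories. See
\cite{Ber} for the general theory and \cite{CD} for a summary. Let $H$ be an
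affine algebraic group with Lie algebra $\fh$.
\begin{enumerate}
\item[(a)] A continuous adjoint of an $H$-functor is canonically an $H$-functor,
compatibly with the adjunction \cite[Lemma D.4.4]{Gai}.

\item[(b)] The monoidal category of $H$-endofunctors of $\fh\mod$ is the derived
category of Harish-Chandra bimodules \cite[\S2.3]{Ber}. Forgetting equivariance
corresponds to the forgetful functor to $U(\fh)$-bimodules, which is conservative
and $t$-exact.

\item[(c)] The category of $H$-functors between two $H$-categories is the
category $\sE^H$ of invariants in the category $\sE$ of all functors. This also
holds for group schemes such as $G$. Invariants for a prounipotent group form a
full subcategory.
\end{enumerate}

\begin{lem}\label{l:connected}
Let $\Phi$ and $\Psi$ be $G$-functors with the same source and target. Suppose
the complex $\ul{\Hom}(\Phi,\Psi)$ of all natural transformations is
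coconnective. Then the space of $G$-equivariant natural transformations
$\Phi\to\Psi$ is the discrete set $H^0\ul{\Hom}(\Phi,\Psi)$.
\end{lem}

\begin{proof}
We have $G=\sK\times\bG_m$ with $\sK$ prounipotent, so by (c) we may replace $G$
by $\bG_m$. The cobar construction of $\sE^{\bG_m}$ presents the equivariant
$\ul{\Hom}$ as the totalization of a cosimplicial complex with terms
$C^*_{dR}(\bG_m^j)\otimes\ul{\Hom}(\Phi,\Psi)$. These terms are coconnective.
Since $\bG_m$ is connected, their $H^0$ form the constant cosimplicial object
$H^0\ul{\Hom}(\Phi,\Psi)$.
\end{proof}

\subsection{Equivariance of $\Delta_N$}

\begin{prop}\label{p:equivariance}
The functor $\Delta_N:D(V_N)\to\sC_N$ is canonically a $G_N$-functor.
\end{prop}

\begin{proof}
Consider the functors:
\begin{align*}
L&:R_N\mod\to\sC_N,& P&\mapsto\Av(A_{N,0}\otimes_{R_N}P),\\
L'&:R_N\mod\to D(V_N),& P&\mapsto W_N\otimes_{R_N}P.
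\end{align*}
Both are $G_N$-functors. Indeed, $L$ is linear over
$\QCoh((\Spec R_N)/\Gamma_N)$ by the projection formula, and $L'$ is the usual
localization functor for the action of $G_N$ on $V_N$. Both preserve compact
objects. So by (a) and (b), their monads are algebras in Harish-Chandra
bimodules. The underlying algebras in $R_N$-bimodules are
$\ul{\End}(\sF_N)^{op}$ and $W_N$.

These are isomorphic through \eqref{eq:action}, by Proposition \ref{p:ff}. The
isomorphism respects the maps from $R_N$, since both ways $b_i$ goes to the
endomorphism $v_N\mapsto b_iv_N$. In particular, both algebras are concentrated
in degree $0$. In degree $0$, Harish-Chandra bimodules form a full monoidal
subcategory of bimodules, because an action of the connected group $G_N$ is
determined by its derivative. So our isomorphism lifts uniquely to an isomorphism
of $G_N$-equivariant monads.

The right adjoint of $L'$ is conservative, so the $G_N$-category of modules over
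this monad is $D(V_N)$. Thus the right adjoint of $L$ lifts to a $G_N$-functor
$\ul{\Hom}(\sF_N,-):\sC_N\to D(V_N)$. Its left adjoint is $\Delta_N$, and we
conclude by (a).
\end{proof}

\section{Proof of the main theorem}\label{s:main}

\subsection{Overview}

From now on, $\sF_n$ and $\Delta_n$ take values in $\IndCoh^*(\sY)$. Morphisms
between compact objects in \eqref{eq:colim} are colimits of morphisms in the
$\sC_N$. So each $\Delta_n$ is still fully faithful and preserves compact
objects. For $n\geq1$ it is a $G$-functor, by Proposition \ref{p:equivariance}
with $N=n$. It remains to glue these functors.

\subsection{Arcs}

\subsubsection{}
By definition \cite{Ber,Ras}, $D^!(\fL^+\bA^1)$ is the colimit of the sequence of
$G$-categories $D(V_n)$ along the functors $p^!$.

The endomorphisms of a fully faithful functor out of $D(V_n)$ are the Hochschild
cochains of $W_n$. They form a coconnective complex whose $H^0$ is the center $k$
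of $W_n$. So by Lemma \ref{l:connected}, the isomorphisms
$\Delta_{n+1}p^!\simeq\Delta_n$ of Proposition \ref{p:compat} are
$G$-equivariant in a unique way. A sequential diagram imposes no further
coherence conditions, so we obtain a $G$-functor:
\[
\Delta_\infty:D^!(\fL^+\bA^1)\to\IndCoh^*(\sY).
\]
It preserves compact objects and is fully faithful on them, so it is fully
faithful. It sends the dualizing sheaf $\omega$ to $\sF_0$.

\subsubsection{}
Multiplication by $t$ acts on $D^!(\fL^+\bA^1)$ by the $G$-functor $T$ whose
restriction to $D(V_n)$ is $\mu_*:D(V_n)\to D(V_{n+1})$. Adjunction gives a map
$T\omega\to\omega$, which is a basis of $H^0\ul{\Hom}(T\omega,\omega)$.

\begin{prop}\label{p:translation}
There is a unique isomorphism of $G$-functors
$\theta:\Delta_\infty T\simeq\Delta_\infty(1)$ under which $T\omega\to\omega$
goes to the map $\sF_0(1)\to\sF_0$ induced by multiplication by $a_0$ on
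$A_{0,0}$.
\end{prop}

\begin{proof}
On $D(V_n)$, the two functors restrict to $\Delta_{n+1}\mu_*$ and
$\Delta_n(1)$. These are fully faithful, and they are isomorphic by Proposition
\ref{p:compat}. So the complex of natural transformations between them is
coconnective, and the isomorphisms form a $k^\times$-torsor. A map of torsors is
a bijection. Passing to the limit over $n$, we see that
$\ul{\Hom}(\Delta_\infty T,\Delta_\infty(1))$ is coconnective and that the
isomorphisms in it form a $k^\times$-torsor. By Lemma \ref{l:connected}, each is
$G$-equivariant in a unique way.

The map $\sF_0(1)\to\sF_0$ is non-zero by Lemma \ref{l:h0}. As $\Delta_\infty$ is
fully faithful, exactly one point of the torsor has the required property.
\end{proof}

\subsection{Conclusion of the argument}

We can now state Theorem \ref{t:main} in its precise form.

\begin{thm}\label{t:precise}
The pair $(\Delta_\infty,\theta)$ extends uniquely to a morphism of
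$D^*(\fL\bG_m)$-module categories
\[
\Delta:D^!(\fL\bA^1)\to\IndCoh^*(\sY),
\]
and $\Delta$ is an equivalence.
\end{thm}

\begin{proof}
The monoid $t^{\bZ^{\geq0}}$ is free. So by \S\ref{ss:lcft}, the pair
$(\Delta_\infty,\theta)$ is the same as a morphism of module categories over
$D(t^{\bZ^{\geq0}})\otimes D^*(G)$. By definition, $D^!(\fL\bA^1)$ is the colimit
of the categories $D^!(t^{-j}\fL^+\bA^1)$ under pushforward. In other words:
\[
D^!(\fL\bA^1)=\colim\big(D^!(\fL^+\bA^1)\xar{T}D^!(\fL^+\bA^1)\xar{T}\cdots\big)
=D(t^{\bZ})\underset{D(t^{\bZ^{\geq0}})}{\otimes}D^!(\fL^+\bA^1).
\]
This gives the existence and uniqueness of $\Delta$.

The restriction of $\Delta$ to the $j$th term is $\Delta_\infty(-j)$. This
functor and $T$ are fully faithful and preserve compact objects, so $\Delta$ is
fully faithful. Its essential image is therefore closed under colimits. The image
contains $\sF_n(j)=\Delta(t^j\cdot W_n)$ for all $n\geq1$ and $j\in\bZ$. These
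objects generate $\IndCoh^*(\sY)$, by Corollary \ref{c:generation} and
\eqref{eq:translate}.
\end{proof}

\begin{rem}\label{r:canonical}
The coordinate $t$ served only for calculation. The object $\sF_n$ is the direct
image of the structure sheaf of $\sZ_{n,0}$, whose definition needs no
coordinate. By the proof of Lemma \ref{l:nilp}, the isomorphism
$\End(\sF_n)^{op}\simeq W_n\subset\Diff(G_n)$ is obtained by pushing forward to
local systems, taking weight $0$ for the central $\bG_m$, and applying class field
theory. The equivariant structure comes from the functors $L$ and $L'$, and the
gluing isomorphisms come from restriction of functions. Finally, $\theta$ is
normalized using the subspace of arcs vanishing at the origin and the value of
the flat section at the origin. All of these are intrinsic, so $\Delta$ is
canonical. The last two normalizations are the ones imposed in \cite[\S8]{HR}.
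\end{rem}

\begin{thebibliography}{CCG}

\bibitem[Ber]{Ber} D. Beraldo, \emph{Loop group actions on categories and
Whittaker invariants}, Adv. Math. \textbf{322} (2017), 565--636.
arXiv:1310.5127.

\bibitem[CC]{CC} C. Contou-Carr\`ere, \emph{Jacobienne locale, groupe de
bivecteurs de Witt universel, et symbole mod\'er\'e}, C. R. Acad. Sci. Paris
S\'er. I Math. \textbf{318} (1994), 743--746.

\bibitem[CCG]{CCG} K. Costello, T. Creutzig and D. Gaiotto, \emph{Higgs and
Coulomb branches from vertex operator algebras}, J. High Energy Phys. (2019),
no. 3, 066.

\bibitem[CD]{CD} J. Campbell and G. Dhillon, \emph{Affine Harish-Chandra
bimodules and Steinberg--Whittaker localization}, arXiv:2108.02806.

\bibitem[FMS]{FMS} D. Friedan, E. Martinec and S. Shenker, \emph{Conformal
invariance, supersymmetry and string theory}, Nuclear Phys. B \textbf{271}
(1986), 93--165.

\bibitem[Gai]{Gai} D. Gaitsgory, \emph{The local and global versions of the
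Whittaker category}, Pure Appl. Math. Q. \textbf{16} (2020), 775--904.

\bibitem[GR]{GR} D. Gaitsgory and N. Rozenblyum, \emph{A study in derived
algebraic geometry}, Math. Surveys Monogr. 221, Amer. Math. Soc., 2017.

\bibitem[HR]{HR} J. Hilburn and S. Raskin, \emph{Tate's thesis in the de Rham
setting}, J. Amer. Math. Soc. \textbf{36} (2023), 917--1001. Section numbers
refer to arXiv:2107.11325.

\bibitem[Lau]{Lau} G. Laumon, \emph{Transformation de Fourier
g\'en\'eralis\'ee}, arXiv:alg-geom/9603004.

\bibitem[Orl]{Orl} D. Orlov, \emph{Formal completions and idempotent completions
of triangulated categories of singularities}, Adv. Math. \textbf{226} (2011),
206--217.

\bibitem[Ras]{Ras} S. Raskin, \emph{$D$-modules on infinite dimensional
varieties}, preprint, 2015.

\end{thebibliography}

\end{document}
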